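\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\PX}{\mathcal P_X}
\newcommand{\SX}{\mathcal S_X}
\newcommand{\EX}{\mathcal E_X}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\RX}{\mathcal R_X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Generating pairs for infinite partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

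\begin{abstract}
East showed that the partition monoid $\PX$ on an infinite set $X$ has relative rank~$2$ modulo the symmetric group $\SX$, and determined all pairs $\al,\be$ with $\PX=\la\SX,\al,\be\ra$, treating countable, uncountable regular and singular $|X|$ separately. We give one short proof for all three cases. Necessity comes from the subadditivity of certain block counts, and sufficiency from the construction of a connected bipartite graph with prescribed degrees. We also reprove East's classification of the generating pairs modulo the idempotents, without using the description of the idempotent generated subsemigroup.
\end{abstract}

\section{Introduction}

Partition algebras arose in statistical mechanics \cite{Mar}, and include the Brauer and Temperley--Lieb algebras as subalgebras; see \cite{HR}. Their diagram bases lead to the \emph{partition monoids} $\PX$, which can be defined over a set $X$ of any size. For infinite $X$, the Green's relations, the products of idempotents and the congruences of $\PX$ are described in \cite{FL}, \cite{EF} and \cite{ER}, respectively.

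Generating sets of uncountable semigroups are usually measured against a fixed large subset. The \emph{relative rank} $\rank(S:T)$ is the smallest number of elements that must be added to $T\subseteq S$ to generate the semigroup $S$. Howie, Ru\v skuc and Higgins \cite{HRH} proved that an infinite full transformation semigroup has relative rank $2$ modulo its units, and also modulo its idempotents. The pairs that achieve this are described in \cite{HRH,EMP}. East solved the same problems for partition monoids in \cite{East}, and later for partial Brauer monoids in \cite{EastPB}.

The main result of \cite{East} classifies the pairs that generate $\PX$ together with the symmetric group $\SX$. It consists of three theorems \cite[Theorems 19, 22 and 25]{East}, one for each kind of cardinal $|X|$. In that proof, which is the only one we know of, necessity takes three inductions over words in the generators (Lemmas 16, 17 and 21 there), and sufficiency takes four constructions (Propositions 10, 14, 20 and 23).

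Our aim is a simpler proof. We view a product of two partitions as a bipartite graph whose vertices are the blocks of the factors. Inspecting one component of this graph shows that certain block counts are subadditive on the whole of $\PX$, and this replaces the three inductions. In the other direction, inserting a permutation between the factors lets us choose the edges freely, subject only to the degrees. It then suffices to construct one \emph{connected} graph for each block of the desired product. The three kinds of cardinal differ only in the first step of that construction.

Section \ref{sec:prelim} contains the definitions and the subadditivity lemma. In Section \ref{sec:rank} we construct the connected graphs and deduce that $\rank(\PX:\SX)=2$ (Theorem \ref{thm:rank}). Section~\ref{sec:pairs} gives the classification, first in a uniform version (Theorem \ref{thm:main}) and then in East's form (Corollary \ref{cor:East}). Section \ref{sec:idem} proves the companion results modulo the set $\EX$ of idempotents (Theorem \ref{thm:idem}), for which \cite{East} relies on the main theorems of \cite{EF}. We assume no results from these papers, and record in remarks the ideas taken from them. The Sierpi\'nski rank and the Bergman property have a short independent treatment in \cite[Section 7]{East}, and we do not revisit them.

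Throughout, $X$ is an infinite set and $\ka=|X|$. Maps act on the right, and we work with the Axiom of Choice. Numbered references to \cite{East} follow the arXiv version.

\section{Preliminaries}\label{sec:prelim}

Let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. The elements of $\PX$ are the set partitions of $X\cup X'$. We call the points of $X$ \emph{upper} and those of $X'$ \emph{lower}. A block $A\cup B'$, where $A,B\subseteq X$, has \emph{upper part} $A$ and \emph{lower part} $B$. It is a \emph{transversal} if both parts are nonempty, an \emph{upper nontransversal} if $B=\emptyset$, and a \emph{lower nontransversal} if $A=\emptyset$.

For $\ga,\de\in\PX$, the \emph{block graph} $\Gamma(\ga,\de)$ is the following bipartite graph, in which multiple edges are allowed. Its vertices are the blocks of $\ga$ on one side and the blocks of $\de$ on the other. Each $z\in X$ contributes an edge, from the $\ga$-block containing $z'$ to the $\de$-block containing $z$. The \emph{terminals} of a $\ga$-block are its upper points, and those of a $\de$-block are its lower points. The blocks of the product $\ga\de$ are the nonempty sets obtained by collecting all the terminals of a connected component. This is the usual product, with each block of each factor contracted to a vertex.

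A permutation $\pi$ of $X$ is identified with the partition whose blocks are the sets $\{x,(x\pi)'\}$, and these partitions form the group of units $\SX$. Passing from $\ga$ to $\ga\pi$ just renames each lower point $z'$ as $(z\pi)'$. Exchanging upper and lower points gives an involution $\ga\mapsto\ga^*$ with $(\ga\de)^*=\de^*\ga^*$. It preserves $\SX$ and $\EX$, and ``by duality'' will mean ``by applying this involution''.

For $\ga\in\PX$ and a cardinal $\mu$, let
\begin{align*}
b(\ga,\mu)&=\text{the number of blocks of $\ga$ with at least $\mu$ points},\\
c(\ga)&=\text{the number of blocks of $\ga$ with at least two upper points},\\
d(\ga)&=\text{the number of upper nontransversals of $\ga$},
\end{align*}
and put $c^*(\ga)=c(\ga^*)$ and $d^*(\ga)=d(\ga^*)$. The relevant values of $\mu$ are those in
\[
\Theta=\{3\}\cup\{\mu:\mu\text{ is an uncountable regular cardinal and }\mu\le\ka\}.
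\]

\begin{lemma}\label{lem:sub}
Let $f$ be one of $c$, $c^*$, $d$, $d^*$, or $b(\,\cdot\,,\mu)$ with $\mu\in\Theta$. Then $f(\ga\de)\le f(\ga)+f(\de)$ for all $\ga,\de\in\PX$.
\end{lemma}

\begin{proof}
Call a block \emph{marked} if it is of the kind counted by $f$. Different blocks of $\ga\de$ come from different components of $\Gamma(\ga,\de)$. So it is enough to show that if a component $K$ has no marked vertex, then its terminals do not form a marked block. By duality we may omit $c$ and $d$.

Let $f=c^*$. Every $\ga$-block in $K$ has degree at most $1$. Hence $K$ contains at most one $\de$-block, and so at most one lower terminal.

Let $f=d^*$, and suppose $K$ has a lower terminal. The $\de$-block containing it is unmarked, hence a transversal, and so has a neighbour. This neighbour is an unmarked $\ga$-block with a lower point, hence also a transversal. Thus $K$ has an upper terminal.

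Let $f=b(\,\cdot\,,\mu)$. Attach each terminal of $K$ to its block as a new leaf. The degree of each block is now its size, so we have a connected graph with all degrees less than $\mu$. If $\mu=3$, this graph is a cycle or a (possibly infinite) path, and has at most two leaves. If $\mu$ is uncountable and regular, then by induction each ball of finite radius has fewer than $\mu$ vertices, and therefore so does the whole graph. Either way, $K$ has fewer than $\mu$ terminals.
\end{proof}

\begin{cor}\label{cor:nec}
If $\PX=\la\SX,\al,\be\ra$ and $f$ is as in Lemma \ref{lem:sub}, then $f(\al)=\ka$ or $f(\be)=\ka$.
\end{cor}

\begin{proof}
The set $\{\ga\in\PX:f(\ga)<\ka\}$ is a subsemigroup containing $\SX$. It is proper, since it omits any partition with $\ka$ upper and $\ka$ lower nontransversals of size $\ka$.
\end{proof}

Following \cite{East}, we put
\[
\LX=\{\ga\in\PX:c(\ga)=d(\ga)=0\}\quad\text{and}\quad\RX=\{\ga\in\PX:c^*(\ga)=d^*(\ga)=0\}.
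\]
These are submonoids by Lemma \ref{lem:sub}, and $\LX\cap\RX=\SX$. An element $\al\in\LX$ has transversals $\{x\}\cup A_x'$ ($x\in X$) and lower nontransversals $B_i'$ ($i\in I$), where the sets $A_x$ and $B_i$ together partition $X$. We write $\al=(A_x|B_i)$, and note that $\al\al^*=1$. An upper nontransversal of $\ga$ is still a block of $\ga\de$, and upper points sharing a block of $\ga$ share a block of $\ga\de$. Therefore
\begin{equation}\label{eq:prefix}
\ga\de\in\LX\quad\Longrightarrow\quad\ga\in\LX.
\end{equation}

\begin{lemma}\label{lem:two}
If $\PX=\la\EX\cup\SX\cup\Omega\ra$, then $\Omega$ contains two distinct elements, one in $\LX$ and one in $\RX$.
\end{lemma}

\begin{proof}
Write an element of $\LX\sm\SX$ as a product of the generators, and let $\ga$ be the first factor outside $\SX$. By \eqref{eq:prefix}, $\pi\ga\in\LX$ for some $\pi\in\SX$, so $\ga\in\LX$. If $\ga$ were idempotent, then $\ga=\ga\ga\ga^*=\ga\ga^*=1$. Hence $\ga\in\Omega$, and $\Omega$ meets $\LX\sm\SX$. By duality it also meets $\RX\sm\SX$, and these two sets are disjoint.
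\end{proof}

\begin{rem}
Lemma \ref{lem:two} and its proof are East's; see \cite[Theorem 30]{East}, and \cite[Section 2]{EastPB} for arbitrary monoids. The inequalities for $d$ and $d^*$ are in \cite[Lemma 5]{East}, and the count used for uncountable $\mu$ appears within the proof of \cite[Lemma 17]{East}. The case $\mu=3$ rests on the familiar reason why partial Brauer diagrams are closed under multiplication.
\end{rem}

We shall also need the classical disjoint refinement lemma.

\begin{lemma}\label{lem:refine}
Let $Z_t$ $(t\in T)$ be sets of size $\ka$, where $|T|\le\ka$. Then there are pairwise disjoint subsets $Y_t\subseteq Z_t$, each of size $\ka$.
\end{lemma}

\begin{proof}
Well-order $T\times X$ so that each element has fewer than $\ka$ predecessors. Recursively choose distinct elements $z_{t,x}\in Z_t$, and put $Y_t=\{z_{t,x}:x\in X\}$.
\end{proof}

\section{Relative rank of $\PX$ modulo $\SX$}\label{sec:rank}

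By a \emph{family} we mean a collection of pairwise disjoint nonempty subsets of $X$. A family is \emph{$\mu$-rich} if $\ka$ of its members have size at least $\mu$, and \emph{rich} if it is $\mu$-rich for every $\mu\in\Theta$. Thus rich means $3$-rich if $\ka=\aleph_0$, and $\ka$-rich if $\ka$ is uncountable and regular. If $\ka$ is singular, it means $\mu$-rich for all $\mu<\ka$, because the infinite successor cardinals below $\ka$ are regular and have supremum $\ka$.

Given families $\A,\B$ and a bijection $\pi:\bigcup\A\to\bigcup\B$, let $G(\pi)$ be the bipartite graph with sides $\A$ and $\B$ that has one edge from $A$ to $B$ for each $a\in A$ with $a\pi\in B$.

\begin{lemma}\label{lem:connect}
If $\A$ is rich and $\B$ is $2$-rich, then $G(\pi)$ is connected for some bijection $\pi:\bigcup\A\to\bigcup\B$.
\end{lemma}

\begin{proof}
We define $\pi$ in stages. A point of $\bigcup\A$ is \emph{free} until it enters the domain of $\pi$, and a point of $\bigcup\B$ is free until it enters the image. To \emph{join} $A\in\A$ to $B\in\B$ is to choose free points $a\in A$ and $b\in B$ and set $a\pi=b$. Choose disjoint subfamilies $\B_1,\B_2\subseteq\B$, each consisting of $\ka$ sets of size at least $2$. To \emph{link} two members of $\A$ is to join both to a previously unused member of $\B_1$. This costs each of them one point.

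\smallskip\noindent{\bf Stage 1.} We build a connected graph $K$ whose vertices in $\A$ contain, between them, $\ka$ free points.
\begin{itemize}
\item If $\ka$ is uncountable and regular, take a single member of $\A$ of size $\ka$.
\item If $\ka=\aleph_0$, take distinct $A_1,A_2,\ldots\in\A$ of size at least $3$, and link each $A_n$ to $A_{n+1}$. Every $A_n$ keeps a free point.
\item If $\ka$ is singular, write $\ka=\sum_{j\in J}\ka_j$ with $|J|<\ka$ and $\aleph_0\le\ka_j<\ka$. Take distinct members $A$ and $A_j$ ($j\in J$) of $\A$ with $|A|\ge|J|$ and $|A_j|\ge\ka_j$, and link $A$ to each~$A_j$. Every $A_j$ keeps at least $\ka_j$ free points.
\end{itemize}

\noindent{\bf Stage 2.} Enlarge $K$ by attaching each remaining member of $\B$ with a single edge. There are at most $\ka$ of these, so we can do this with the free points from Stage 1 and still leave $\ka$ of those points free. Now $K$ contains all of $\B$, and each member of $\B_2$ has a free point.

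\smallskip\noindent{\bf Stage 3.} In the same way, attach each remaining member of $\A$ to $K$ with a single edge, leaving $\ka$ points of $\bigcup\B_2$ free.

\smallskip
The connected graph $K$ now contains all of $\A$ and $\B$, and each side has exactly $\ka$ free points. Any bijection between the two sets of free points completes $\pi$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $\al=(A_x|B_i)\in\LX$ and $\be=(C_x|D_j)^*\in\RX$. If the family of the $B_i$ is rich and the family of the $D_j$ is $2$-rich, then $\PX=\al\SX\be$.
\end{prop}

\begin{proof}
Let $\ga\in\PX$ have blocks $P_t$ ($t\in T$). Since $|T\times\Theta|\le\ka$, we may apply Lemma~\ref{lem:refine} to the sets $Z_{t,\mu}=\{B_i:|B_i|\ge\mu\}$, for $(t,\mu)\in T\times\Theta$. This distributes the $B_i$ among disjoint rich families $\A_t$ ($t\in T$), any left over being placed arbitrarily. Likewise, distribute the $D_j$ among disjoint $2$-rich families $\B_t$ ($t\in T$). Now add $A_x$ to $\A_t$ whenever $x\in P_t$, and add $C_x$ to $\B_t$ whenever $x'\in P_t$.

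Lemma \ref{lem:connect} gives bijections $\pi_t:\bigcup\A_t\to\bigcup\B_t$ with each $G(\pi_t)$ connected. Their domains partition $X$, as do their images, so their union is a permutation $\pi$. Label the blocks of $\al\pi$ by the lower parts of the corresponding blocks of $\al$, and the blocks of $\be$ by their upper parts. Then the components of $\Gamma(\al\pi,\be)$ are the graphs $G(\pi_t)$, and the set of terminals of $G(\pi_t)$ is $P_t$. Hence $\al\pi\be=\ga$.
\end{proof}

\begin{thm}\label{thm:rank}
For every infinite set $X$, we have $\rank(\PX:\SX)=2$.
\end{thm}

\begin{proof}
Lemma \ref{lem:two} gives the lower bound. For the upper bound, apply Proposition \ref{prop:factor} to $\al$ and $\al^*$, where $\al\in\LX$ has $\ka$ lower nontransversals of size $\ka$.
\end{proof}

\begin{rem}
East \cite[Proposition 10]{East} obtains $\PX=\al\SX\be$ when both $\al$ and $\be$ have all their transversals, and $\ka$ of their nontransversals, of size $\ka$; compare \cite[Theorem 3.3]{HRH}. Much of the work in \cite{East} goes into producing such partitions from the given generators, and Proposition \ref{prop:factor} makes this unnecessary. The infinite path and the two-level tree in Stage 1 have counterparts in \cite[Propositions 20 and 23]{East}; for the latter, see also \cite{EMP}.
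\end{rem}

\section{Generating pairs for $\PX$ modulo $\SX$}\label{sec:pairs}

Proposition \ref{prop:factor} asks for large nontransversals, whereas Corollary \ref{cor:nec} only provides large blocks. The next lemma, a variant of \cite[Lemma 9]{East}, closes this gap.

\begin{lemma}\label{lem:move}
Let $\al\in\LX$ satisfy $c^*(\al)=d^*(\al)=\ka$. Then there are $\pi,\rho\in\SX$ such that, for every $\mu$ with $b(\al,\mu)=\ka$, the partition $\al\pi\al\rho\al\in\LX$ has $\ka$ lower nontransversals of size at least $\mu$.
\end{lemma}

\begin{proof}
Write $\al=(A_x|B_i)$, and for $\mu\le\ka$ put $Z_\mu=\{x\in X:|A_x|+1\ge\mu\}$. Apply Lemma~\ref{lem:refine} to those $Z_\mu$ that have size $\ka$, together with one extra copy of $X$. This yields $Y\subseteq X$ such that $|X\sm Y|=\ka$, and $|Y\cap Z_\mu|=\ka$ whenever $|Z_\mu|=\ka$.

Suppose $n\in\{0,1\}$, and $\ga\in\LX$ has $\ka$ lower nontransversals of size greater than $n$. Choose distinct such blocks $E_y'$ ($y\in Y$), and points $e_y\in E_y$. The $e_y$ avoid the lower parts of the $\ka$ transversals of $\ga$, and $|X\sm Y|=\ka$, so the map $e_y\mapsto y$ extends to some $\si\in\SX$. Every block of $\al$ has degree at most $1$ in $\Gamma(\ga\si,\al)$. It follows that the lower nontransversals of $\ga\si\al$ include all the $B_i'$, and also distinct blocks $F_y'$ ($y\in Y$), where
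\[
F_y=\bigcup_{e\in E_y}A_{e\si}\qquad\text{and}\qquad|F_y|\ge|A_y|+n.
\]

First take $\ga=\al$ and $n=0$, and call the resulting permutation $\pi$. Since $c^*(\al)=\ka$, either $\ka$ of the $B_i$ have size at least $2$, or else $|Z_3|=\ka$ and $\ka$ of the $F_y$ have size at least~$2$. We may therefore repeat the construction with $\ga=\al\pi\al$ and $n=1$, obtaining a permutation~$\rho$. This time $|F_y|\ge|A_y|+1$. If $b(\al,\mu)=\ka$, then either $\ka$ of the $B_i$ have size at least $\mu$, or else $|Z_\mu|=\ka$ and $\ka$ of the $F_y$ have size at least $\mu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an infinite set of size $\ka$, and let $\al,\be\in\PX$. Then $\PX=\la\SX,\al,\be\ra$ if and only if, possibly after interchanging $\al$ and $\be$, the following hold:
\begin{itemize}
\item[\rm(a)] $\al\in\LX$ and $\be\in\RX$;
\item[\rm(b)] $c^*(\al)=d^*(\al)=c(\be)=d(\be)=\ka$;
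\item[\rm(c)] $b(\al,\mu)=\ka$ for all $\mu\in\Theta$, or $b(\be,\mu)=\ka$ for all $\mu\in\Theta$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $\PX=\la\SX,\al,\be\ra$. Lemma \ref{lem:two} gives (a). Then $c,d$ vanish on $\al$ and $c^*,d^*$ vanish on $\be$, so Corollary \ref{cor:nec} gives (b). If (c) failed, we would have $b(\al,\mu)<\ka$ and $b(\be,\nu)<\ka$ for some $\mu,\nu\in\Theta$. Both inequalities would then hold at $\max(\mu,\nu)$, contrary to Corollary \ref{cor:nec}.

Conversely, assume (a)--(c). By duality we may suppose that the first alternative in (c) holds. Also $b(\be,2)=\ka$, because $\be$ has $\ka$ transversals. Applying Lemma \ref{lem:move} to $\al$ and to $\be^*$ gives $\hat\al\in\LX\cap\la\SX,\al\ra$ and $\hat\be\in\RX\cap\la\SX,\be\ra$ satisfying the hypotheses of Proposition~\ref{prop:factor}. Hence $\PX=\hat\al\SX\hat\be\subseteq\la\SX,\al,\be\ra$.
\end{proof}

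\begin{rem}
The proof shows that, for every generating pair, each element of $\PX$ is a product of eleven factors from $\SX\cup\{\al,\be\}$, of which only the middle one depends on the element.
\end{rem}

It remains to translate Theorem \ref{thm:main} into the notation of \cite{East}. Let $k^*(\ga,\mu)$ and $d^*(\ga,\mu)$ count the transversals and the lower nontransversals of $\ga$, respectively, that have at least $\mu$ lower points. Put $k(\ga,\mu)=k^*(\ga^*,\mu)$ and $d(\ga,\mu)=d^*(\ga^*,\mu)$. Say that $\ga\in\LX$ is \emph{large} if
\[
\begin{array}{ll}
k^*(\ga,2)+d^*(\ga,3)=\ka,&\text{when $\ka=\aleph_0$;}\\[2pt]
k^*(\ga,\ka)+d^*(\ga,\ka)=\ka,&\text{when $\ka$ is uncountable and regular;}\\[2pt]
k^*(\ga,\mu)+d^*(\ga,\mu)=\ka\text{ for all }\mu<\ka,&\text{when $\ka$ is singular.}
\end{array}
\]

\begin{cor}[{East \cite[Theorems 19, 22 and 25]{East}}]\label{cor:East}
We have $\PX=\la\SX,\al,\be\ra$ if and only if, possibly after interchanging $\al$ and $\be$, we have $\al\in\LX$, $\be\in\RX$, $d^*(\al)=d(\be)=\ka$, and one of the following holds:
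\begin{itemize}
\item[\rm(i)] $k^*(\al,2)+d^*(\al,2)=\ka$ and $\be^*$ is large;
\item[\rm(ii)] $k(\be,2)+d(\be,2)=\ka$ and $\al$ is large.
\end{itemize}
\end{cor}

\begin{proof}
Let $\ga\in\LX$. Each transversal of $\ga$ has exactly one upper point, so
\[
c^*(\ga)=k^*(\ga,2)+d^*(\ga,2)\ \ge\ k^*(\ga,2)+d^*(\ga,3)=b(\ga,3),
\]
and $b(\ga,\mu)=k^*(\ga,\mu)+d^*(\ga,\mu)$ for infinite $\mu$. Hence $\ga$ is large precisely when $b(\ga,\mu)=\ka$ for all $\mu\in\Theta$, and in that case $c^*(\ga)=\ka$. Taking $\ga=\al$ and $\ga=\be^*$, we see that the stated conditions are equivalent to (a)--(c).
\end{proof}

\section{Generating pairs for $\PX$ modulo $\EX$ and $\EX\cup\SX$}\label{sec:idem}

For $\ga\in\PX$, let $s^*(\ga)$ be the number of lower points that remain when one lower point is removed from each transversal, and let $s(\ga)=s^*(\ga^*)$. These are the \emph{cosingularity} and \emph{singularity} of \cite{EF}.

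We regard an injection $\phi:X\to X$ as the element of $\LX$ with transversals $\{x,(x\phi)'\}$ and all other blocks singletons. Then $\phi^*\phi$ is the idempotent with transversals $\{a,a'\}$ ($a\in X\phi$) and all other blocks singletons.

\begin{lemma}\label{lem:inj}
If $\phi,\psi:X\to X$ are injections with disjoint images, then $\PX=\phi\,\EX\psi^*$.
\end{lemma}

\begin{proof}
Let $\ga\in\PX$. To each block $A\cup B'$ of $\ga$ assign the set $H=A\phi\cup B\psi$. These sets are nonempty and pairwise disjoint. Let $\ve$ be the idempotent whose blocks are the sets $H\cup H'$, together with singletons. Since $H\cap X\phi=A\phi$, the blocks of $\phi\ve$ are the sets $A\cup H'$ and some lower singletons. Since $H\cap X\psi=B\psi$, the blocks of $\phi\ve\psi^*$ are the sets $A\cup B'$.
\end{proof}

\begin{prop}\label{prop:idem}
If $\al\in\LX$, $\be\in\RX$ and $s^*(\al)=s(\be)=\ka$, then $\PX=\la\EX,\al,\be\ra$.
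\end{prop}

\begin{proof}
Put $M=\la\EX,\al,\be\ra$, and write $\al=(A_x|B_i)$ and $\be=(C_x|D_j)^*$. Choose injections $\phi,\psi$ with $x\phi\in A_x$ and $x\psi\in C_x$ for all $x$. Then $\phi=\al(\phi^*\phi)$ and $\psi^*=(\psi^*\psi)\be$ lie in $M$.

By hypothesis $|X\sm X\phi|=|X\sm X\psi|=\ka$. So Lemma \ref{lem:refine} provides injections $\si,\tau$ with disjoint images, such that $X\si\subseteq X\sm X\phi$ and $X\tau\subseteq X\sm X\psi$. By Lemma \ref{lem:inj}, $1=\phi\ve\si^*=\tau\eta\psi^*$ for some $\ve,\eta\in\EX$. Thus $\si=\phi\ve(\si^*\si)$ and $\tau^*=(\tau^*\tau)\eta\psi^*$ lie in $M$. Using Lemma~\ref{lem:inj} once more, $\PX=\si\,\EX\tau^*\subseteq M$.
\end{proof}

For the converse it is easier to use a parameter that involves no choice of points. Let $W^*(\ga)$ consist of all $z\in X$ such that $z'$ is \emph{not} the only lower point of some transversal of~$\ga$. Put $W(\ga)=W^*(\ga^*)$, and let $w^*(\ga)$ and $w(\ga)$ be the sizes of these two sets. Comparing contributions block by block gives $s^*(\ga)\le w^*(\ga)\le2s^*(\ga)$.

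\begin{lemma}\label{lem:w}
Let $\ga,\de\in\PX$.
\begin{itemize}
\item[\rm(i)] We have $w^*(\ga\de)\le w^*(\ga)+w^*(\de)$.
\item[\rm(ii)] If the transversals of $\ga\de$ have the same upper parts as those of $\ga$, then $w(\de)\le2w^*(\ga)$.
\item[\rm(iii)] If $\ga,\ga\de\in\LX$ and $\de\in\EX$, then $w^*(\de)\le4w^*(\ga)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $V=W^*(\ga)$. For each $z\in X\sm V$, the partition $\ga$ has a transversal $U_z\cup\{z'\}$.

(i) Let $y\in W^*(\ga\de)\sm W^*(\de)$, so that $\de$ has a transversal $C\cup\{y'\}$. If $C$ were disjoint from $V$, then $\{y'\}\cup\bigcup_{z\in C}U_z$ would be a transversal of $\ga\de$, contrary to $y\in W^*(\ga\de)$. So $C$ meets $V$. Different $y$ give disjoint sets $C$, so there are at most $|V|$ such $y$.

(ii) No block of $\de$ contains two points of $X\sm V$, as two of the sets $U_z$ would then be merged in $\ga\de$. Nor is $\{z\}$ a block of $\de$ for any $z\in X\sm V$, as $U_z$ would then be a nontransversal of $\ga\de$. So the points of $W(\de)\sm V$ lie in different blocks of $\de$, and each of these blocks has a second upper point, which must belong to $V$. Hence $|W(\de)\sm V|\le|V|$.

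(iii) Applying (ii) to the product $\ga\de$ gives $w(\de)\le2w^*(\ga)$. Applying it to the product $\de^*\de^*=\de^*$ gives $w^*(\de)\le2w(\de)$.
\end{proof}

\begin{thm}[{East \cite[Theorems 30 and 36]{East}}]\label{thm:idem}
For every infinite set $X$, we have $\rank(\PX:\EX)=\rank(\PX:\EX\cup\SX)=2$. Moreover, the following are equivalent for $\al,\be\in\PX$:
\begin{itemize}
\item[\rm(i)] $\PX=\la\EX,\al,\be\ra$;
\item[\rm(ii)] $\PX=\la\EX\cup\SX,\al,\be\ra$;
\item[\rm(iii)] possibly after interchanging $\al$ and $\be$, we have $\al\in\LX$, $\be\in\RX$ and $s^*(\al)=s(\be)=\ka$.
\end{itemize}
\end{thm}

\begin{proof}
The relative ranks follow from Lemma \ref{lem:two} and Proposition \ref{prop:idem}. That proposition also shows that (iii) implies (i), and clearly (i) implies (ii).

Assume (ii). By Lemma \ref{lem:two} we may take $\al\in\LX$ and $\be\in\RX$. Suppose $s^*(\al)<\ka$. Then $w^*(\al)<\ka$, while $w^*$ vanishes on $\SX\cup\{\be\}$. Choose $\ga\in\LX$ with $w^*(\ga)=\ka$, and write $\ga=\ga_1\cdots\ga_r$ with factors from $\EX\cup\SX\cup\{\al,\be\}$. By \eqref{eq:prefix}, every prefix $\ga_1\cdots\ga_m$ lies in $\LX$. Starting from the empty prefix $1$, parts (i) and (iii) of Lemma \ref{lem:w} show inductively that $w^*(\ga_1\cdots\ga_m)<\ka$ for all $m\le r$. This contradicts the choice of $\ga$. So $s^*(\al)=\ka$, and $s(\be)=\ka$ by duality.
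\end{proof}

\begin{rem}
The passage from $\al,\be$ to $\phi,\psi^*$ in Proposition \ref{prop:idem} is taken from \cite[Proposition 28]{East}, and the induction over prefixes from \cite[Lemma 34]{East}. The inequality $w^*(\de)\le2w(\de)$ for idempotents is a weak form of the equality $s^*(\de)=s(\de)$ proved in \cite{EF}. Lemmas \ref{lem:inj} and~\ref{lem:w} replace the descriptions of $\la\EX\ra$ and $\la\EX\cup\SX\ra$ given there.
\end{rem}

\end{document}
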